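\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\eps{\epsilon}
\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\tor{{\mathbb T}}
\newcommand\Ex{{\mathbb E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\be{{\mathbf e}}
\newcommand\bv{{\mathbf v}}
\newcommand\dtv{d_{\mathrm{TV}}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Long Cycles Mix Almost Uniformly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how close the continuous-time quantum walk on the cycle $C_n$ can come to the uniform distribution. It is known to come arbitrarily close when $n$ is a prime or the square of a prime, and known not to do so when $n$ is even and greater than four.

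We prove that these distinctions vanish in the limit: for each $\eps>0$, the walk on every sufficiently long cycle is at some time within $\eps$ of uniform in total variation distance. For all $n$ outside a set of density zero we prove more. There is a time at which every transition probability lies between $(1-\eps)/n$ and $(1+\eps)/n$. The same holds for all large $n$ with a bounded number of distinct prime factors.
\end{abstract}

\section{Introduction}

Let $X$ be a graph with $n$ vertices and adjacency matrix $A$. The continuous-time quantum walk on $X$ has transition matrix $U(t)=e^{itA}$. A walk that starts at $u$ and is measured at time $t$ is found at $v$ with probability $|U(t)_{u,v}|^2$. These probabilities need not converge as $t$ grows, so one asks instead whether they are close to $1/n$ at some well-chosen time. This question goes back to Moore and Russell \cite{moore02}. Two measures of success are
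\begin{align*}
\dtv(X)&=\inf_t\ \max_u\ \frac12\sum_v\Bigl|\,|U(t)_{u,v}|^2-\frac1n\Bigr|,\\
d_\infty(X)&=\inf_t\ \max_{u,v}\ \bigl|\,n|U(t)_{u,v}|^2-1\bigr|.
\end{align*}
The graph admits \textsl{uniform mixing} if all the probabilities equal $1/n$ at some time. In the terminology of Godsil, Mullin and Roy \cite{gmr}, it admits \textsl{$\eps$-uniform mixing} if the two infima are zero.

Cycles have been the main test case ever since Ahmadi et al.~\cite{ahmadi03} conjectured that only $C_3$ and $C_4$ admit uniform mixing. Most of what is known is negative.
\begin{enumerate}[(a)]
\item Uniform mixing fails on $C_n$ for $n\ge5$ if $n$ is even or prime \cite{gmr} (see also \cite{adamczak07}), or a prime power \cite{aw}.
\item It fails for all $n\ge5$ \cite{ye,balani}, and on all circulants with at least five vertices \cite{caoluo}. These results rest on Schanuel's conjecture, of which a proof has recently been announced.
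\item For even $n\ge6$, $\eps$-uniform mixing fails as well. Monterde \cite{monterde} covered most cases, and Balani \cite{balani} showed that $d_\infty(C_n)\ge1/n$ in all of them.
\end{enumerate}
The positive results concern a set of lengths of density zero.
\begin{enumerate}[(a)]
\item The cycle $C_p$ admits $\eps$-uniform mixing for each odd prime $p$ \cite{gmr}.
\item So does $C_{p^2}$ for each prime $p$ \cite{caozhu}.
\end{enumerate}

The difficulty with other lengths is that the eigenvalues of $C_n$ satisfy linear relations, one family for each prime divisor of $n$. The walk is confined to a torus of dimension $\phi(n)/2$, where $\phi$ is Euler's function, while uniformity imposes $\lfloor n/2\rfloor$ conditions. The first number can be an arbitrarily small fraction of the second.

We show that, nevertheless, all long cycles mix almost uniformly. Our main result, Theorem~\ref{thm:tv}, is that
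\[
\lim_{n\to\infty}\dtv(C_n)=0,
\]
with no restriction on $n$. In Theorem~\ref{thm:sup} we show that $d_\infty(C_n)\to0$ along a set of integers of density one, and along every sequence with a bounded number of distinct prime factors, such as $2^k$, $3^k$ or $2p$. For these $n$, the Frobenius distance between $(|U(t)_{u,v}|^2)$ and the constant matrix $(1/n)$, which is the distance used in \cite{gmr}, also has infimum tending to zero.

As in \cite{gmr}, Kronecker's theorem turns the problem into one about the Fourier transform of a unimodular sequence. We build this sequence from quadratic phases and then round it, a method that goes back to Kahane \cite{kahane}. On an even cycle each amplitude is real or purely imaginary, so we are in effect looking for a sequence of signs. Here we borrow the plan of OpenAI's construction of Littlewood polynomials with small maximum \cite{openai}. That plan is to evaluate a bounded real trigonometric polynomial along quadratic phases, match curvatures to Fourier coefficients, separate the resulting pieces with a hypergraph matching, and round using discrepancy theory. We do not use the theorems of \cite{openai}.

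The new work lies in satisfying the eigenvalue relations. For small primes we satisfy them exactly, by embedding $\ints_n$ in a torus of high dimension (Sections~\ref{sec:forms}--\ref{sec:small}). For large primes we correct the sequence afterwards (Sections~\ref{sec:large} and~\ref{sec:sup}). In Section~\ref{sec:large} the total cost of the corrections is bounded by a series over the primes, which converges because Euler's constant is less than one.

\section{Balanced functions}

Write $e(x)=e^{2\pi ix}$. For a function $f$ on $\ints_n$ we put
\[
\hat f(k)=\frac1{\sqrt n}\sum_jf(j)e(-jk/n),\qquad \|f\|^2=\frac1n\sum_j|f(j)|^2,
\]
so that $\|\hat f\|=\|f\|$. We call $f$ \textsl{even} if $f(-j)=f(j)$. On even functions the Fourier transform is an involution. The letter $C$ without a subscript denotes an absolute constant, which may change from line to line.

The eigenvalues of $C_n$ are $\theta_j=2\cos(2\pi j/n)$. If $z_t(j)=e^{it\theta_j}$, then
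\begin{equation}\label{eq:walk}
n|U(t)_{u,v}|^2=|\hat z_t(u-v)|^2.
\end{equation}
For $q\mid n$, let $H_q$ be the subgroup of $\ints_n$ of order $q$. A function from $\ints_n$ to a real vector space is \textsl{$q$-balanced} if, for each prime $p\mid q$, it sums to zero on every coset of $H_p$. We shorten $n$-balanced to \textsl{balanced}.

\begin{lemma}\label{lem:kronecker}
If $\varphi:\ints_n\to\re$ is even and balanced, then $e(\varphi)$ lies in the closure of $\{z_t:t\in\re\}$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, the closure consists of the unimodular $z$ such that $\prod_jz(j)^{c_j}=1$ for every integer relation $\sum_jc_j\theta_j=0$. By Galois conjugation, such a relation gives $\sum_jc_j\theta_{kj}=0$ for each unit $k$ of $\ints_n$. A function is $p$-balanced if and only if its Fourier transform vanishes on the multiples of $p$. So $\varphi$ is a linear combination of the functions $j\mapsto\theta_{kj}$ with $k$ a unit, and $\sum_jc_j\varphi(j)=0$.
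\end{proof}

It will be enough to treat even cycles.

\begin{lemma}\label{lem:double}
If $n$ is odd, then $\dtv(C_n)\le\dtv(C_{2n})$ and $d_\infty(C_n)\le d_\infty(C_{2n})$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $C_n$. As $C_{2n}$ is the bipartite double of $C_n$, its transition matrix is
\[
\begin{pmatrix}\cos tA&i\sin tA\\ i\sin tA&\cos tA\end{pmatrix}.
\]
Thus $|(e^{itA})_{u,v}|^2$ is the sum of the probabilities of moving in $C_{2n}$ from one copy of $u$ to the two copies of $v$.
\end{proof}

\begin{lemma}\label{lem:evaluations}
Let $m$ be odd and squarefree, and let $V$ be the space of real functions on $\ints_m^k$ that are balanced in each variable. Then $V$ has a basis of integer-valued functions. The evaluations at the points of $\ints_m^k$ are non-zero and pairwise non-proportional linear forms on $V$.
\end{lemma}

\begin{proof}
The space $V$ is a tensor product of spaces $\{x\in\re^p:\sum x_i=0\}$ with $p\ge3$. Both claims hold for each factor and pass to tensor products. (If $m=1$, then $V=\re$.)
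\end{proof}

\section{Quadratic forms}\label{sec:forms}

We begin with a real trigonometric polynomial that is close to $\pm1$ at most points and has as few parallel frequencies as possible.

\begin{lemma}\label{lem:F}
For each $\eta\in(0,1)$ there are an integer $r\ge2$, a finite set $\cA$ of non-zero, pairwise non-parallel vectors in $\ints^r$, and non-zero reals $c_a$ such that
\[
F(x)=\sum_{a\in\cA}2c_a\cos(2\pi a\cdot x)
\]
satisfies $|F|\le1$ on $\re^r$ and $1-\eta\le2\sum_ac_a^2\le1$.
\end{lemma}

\begin{proof}
Let $s(x)$ be the sign of $\cos2\pi x$. In its Fourier series, the terms with frequency divisible by $g$ sum to $\pm s(gx)/g$ if $g$ is odd, and to zero if $g$ is even. Let $f$ be a Fej\'er mean of $s$, and let $f_g$ be the part of $f$ with frequencies divisible by $g$. Then $|f_g|\le1/g$. With $\mu$ the M\"obius function, put
\[
G(x)=\sum_{g\ge1}\mu(g)f_g(x_1)\cdots f_g(x_r).
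\]
This is an even real trigonometric polynomial whose frequencies are all primitive vectors. It differs from $f(x_1)\cdots f(x_r)$ by at most $\beta=\sum_{g\ge2}g^{-r}$. Take $F=G/(1+\beta)$, and let $\cA$ contain one of each pair $\pm a$ of its frequencies. The mean square of $F$ is $2\sum c_a^2$. It is at least $1-\eta$ if we first take $r$ large and then take $f$ close enough to $s$ in $L^2$.
\end{proof}

For an invertible real symmetric matrix $M$, let $\sig M$ be the number of positive eigenvalues minus the number of negative ones, and put
\[
\kappa(M)=e(\sig M/8)\,|\det M|^{-1/2}.
\]
This is the factor that appears in the method of stationary phase, which we need in the following standard form.

\begin{lemma}\label{lem:phase}
Let $M$ be an invertible real symmetric $D\times D$ matrix, and let $g$ be a smooth function of compact support on $\re^D$. Uniformly for $N\ge1$ and $\zeta\in\re^D$,
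\begin{multline*}
N^{D/2}\int g(u)\,e\bigl(\tfrac N2u^TMu-N\zeta\cdot u\bigr)\,du\\
=\kappa(M)\,e\bigl(-\tfrac N2\zeta^TM^{-1}\zeta\bigr)\,g(M^{-1}\zeta)+O\bigl(N^{-1}(1+|\zeta|)^{-D-1}\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $g_N$ be obtained from $g$ by the Fourier multiplier $e(-v^TM^{-1}v/(2N))$. By the Fresnel integral formula, the identity holds without an error term when $g$ is replaced by $g_N$ on the right. Each Schwartz seminorm of $g_N-g$ is $O(1/N)$.
\end{proof}

We now realize the coefficients $c_a$ as values of $\kappa$. The matrices involved are balanced in one index, and their inverses are linear in the other.

\begin{lemma}\label{lem:matrices}
Let $\cA$ and $c_a$ be as in Lemma~\ref{lem:F}, and let $m$ be odd and squarefree. There are an integer $D$, a linear map $a\mapsto L_a$ from $\re^r$ to the real symmetric $D\times D$ matrices, and real symmetric matrices $R_s$ for $s\in\ints_m$ that commute with every $L_a$, such that:
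\begin{enumerate}[(a)]
\item the function $s\mapsto R_s$ is balanced, and $|\det R_s|=1$;
\item $|\det L_a|=c_a^2$ and $\kappa(L_a^{-1}R_s)=c_a$ for all $a\in\cA$ and $s\in\ints_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a symmetric matrix $L(a)$, linear in $a$, such that for $a\in\cA$ we have $|\det L(a)|=|c_a|^{2/m}$, and $\sig L(a)$ is $0$ if $c_a>0$ and $\pm4$ if $c_a<0$.

Choose linear forms $x$ and $y$ on $\re^r$ such that $x(a)\ne0$ on $\cA$ and the numbers $t_a=y(a)/x(a)$ are distinct. A generic choice works, as no two vectors of $\cA$ are parallel. The matrix $L$ will be block diagonal. For each $a$ with $c_a<0$, choose $t^-<t_a<t^+$ so that $[t^-,t^+]$ contains no other $t_{a'}$, and take two copies of the block
\[
\diag(y-t^-x,\ t^+x-y).
\]
This block is invertible on $\cA$. It has signature $\pm2$ at $a$ and $0$ on the rest of $\cA$, so the signatures are now correct. Next let $\pi$ be a monic polynomial of degree $|\cA|$. For each complex root $\alpha$ of $\pi$, counted with multiplicity, put $\ell=y-\alpha x$ and add the block
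\[
\begin{pmatrix}\mathrm{Re}\,\ell&\mathrm{Im}\,\ell\\ \mathrm{Im}\,\ell&-\mathrm{Re}\,\ell\end{pmatrix}.
\]
These blocks have signature zero, and together they multiply $|\det L(a)|$ by $x(a)^{2|\cA|}|\pi(t_a)|^2$. By interpolation the values $\pi(t_a)$ can be prescribed, so we can make the determinants correct too.

Since $m$ is odd, the numbers $\cos(2\pi s/m)$ are non-zero. Scale them by a common factor to get a balanced function $\lambda$ on $\ints_m$ with $\prod_s|\lambda(s)|=1$. Put
\[
L_a=L(a)\otimes I_m,\qquad R_s=I\otimes\diag\bigl(\lambda(s+s'):s'\in\ints_m\bigr).
\]
Then (a) holds and $|\det L_a|=c_a^2$. The diagonal factor has odd order, and hence odd signature. Signatures multiply under tensor products, so $e(\sig(L_a^{-1}R_s)/8)$ is the sign of $c_a$.
\end{proof}

\section{Packings}

A \textsl{fractional matching} in a hypergraph assigns non-negative weights to the edges so that the total weight at each vertex is at most one. We use Kahn's version \cite{kahn} of the theorem of Frankl, R\"odl and Pippenger.

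\begin{theorem}\label{thm:kahn}
For each $k$ and each $\eps>0$ there is a $\beta>0$ with the following property. Suppose a $k$-uniform hypergraph has a fractional matching of total weight $W$, in which the edges through any two distinct vertices have total weight at most $\beta$. Then it has a matching of size at least $(1-\eps)W$.\qed
\end{theorem}

The next lemma says that a torus can be almost filled by small boxes, even when their centres are tied together by linear relations.

\begin{lemma}\label{lem:packing}
Let $\tor$ be the quotient of $\re^D$ by a lattice. Let $\ell_1,\dots,\ell_k$ be non-zero, pairwise non-proportional integer linear forms in $s$ variables, and for $y\in\tor^s$ put $x_i(y)=\ell_i(y)+\beta_i$, with $\beta_i\in\tor$ fixed. Let $P_1,\dots,P_k$ be closed non-degenerate parallelepipeds centred at the origin, and let $\eta>0$. For all sufficiently small $\delta>0$ there is a finite set of points $y\in\tor^s$ such that the sets
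\[
\pm\bigl(x_i(y)+\delta P_i\bigr),
\]
over these $y$, all $i$ and both signs, are embedded in $\tor$, are pairwise disjoint, and cover a fraction at least $1-\eta$ of $\tor$.
\end{lemma}

\begin{proof}
We may assume that $\tor=\re^D/\ints^D$. Let $v_i$ be the volume of $P_i$, let $v=\sum v_i$, and fix $\sigma>0$ with $(1+\sigma)^{-D-1}>1-\eta$. All limits are taken as $\delta\to0$.

Cut $\tor$ into the standard grid of cubes of side $1/K$, where $K$ is even and $K\sim\delta^{-1/2}$. Negation pairs off these cubes. Independently for each pair, choose a type $i$ with probability $v_i/v$, and a uniformly random translate of the lattice tiling of $\re^D$ by copies of $(1+\sigma)\delta P_i$. The open tiles that lie in the first cube of the pair, and their negatives, are \textsl{slots} of type $i$. The \textsl{core} of such a slot is the concentric open copy of $\sigma\delta P_i$. If $x$ is in the core, then $x+\delta P_i$ lies in the slot.

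Let $Z_i$ be the union of the cores of type $i$. Unless a point is within $O(\delta)$ of the boundary of its cube, it lies in $Z_i$ with probability
\[
q_i=\frac{v_i}v\Bigl(\frac\sigma{1+\sigma}\Bigr)^D.
\]
These events are independent for points in different pairs of cubes. Put $q=\prod q_i$.

Let $y$ be uniform in $\tor^s$. The points $x_i(y)$ are uniform and pairwise independent, since $(\ell_i,\ell_l)$ maps $\tor^s$ onto $\tor^2$ for $i\ne l$. For a fixed choice of slots, define
\[
g_i(x)=\Pr\bigl(x_l(y)\in Z_l\text{ for all }l\ne i\ \big|\ x_i(y)=x\bigr).
\]
Then $\int g_i^2$ is the probability that $x_l(y)$ and $x_l(y')$ lie in $Z_l$ for all $l\ne i$, where $y$ and $y'$ are conditionally independent given a common uniform value of $x_i$. These $2k-2$ points are again uniform and pairwise independent. With probability $1-o(1)$ they lie in different pairs of cubes and away from the boundaries. Averaging over the slots gives $\Ex\int g_i^2\to(q/q_i)^2$. In the same way $\Ex\int g_i\to q/q_i$, and the first two moments of the volume of $Z_1$ tend to $q_1$ and $q_1^2$. We may therefore fix the slots so that each $g_i$ tends to $q/q_i$ in $L^2$, and the volume of $Z_1$ tends to $q_1$.

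Call $y$ \textsl{good} if $x_i(y)\in Z_i$ and $g_i(x_i(y))\le(1+\sigma)q/q_i$ for all $i$. The good points have measure $q+o(1)$. Form a hypergraph whose vertices are the pairs of opposite slots. Each good $y$ determines an edge with one vertex of each type, and we weight an edge by the measure of the good points that determine it. The weight at a vertex of type $i$ is at most
\[
2(\sigma\delta)^Dv_i\,(1+\sigma)q/q_i=2qv(1+\sigma)^{D+1}\delta^D.
\]
Dividing by this number gives a fractional matching. By pairwise independence, the weight through two vertices is $O(\delta^{2D})$ before the division and $O(\delta^D)$ after it. Theorem~\ref{thm:kahn} gives a matching of size at least
\[
\frac{1-o(1)}{2v(1+\sigma)^{D+1}\delta^D}.
\]
Choose one good $y$ for each edge of the matching. The resulting sets lie in distinct slots, and each $y$ contributes volume $2v\delta^D$.
\end{proof}

\section{Small primes}\label{sec:small}

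We can now satisfy the relations that come from any fixed set of primes.

\begin{theorem}\label{thm:small}
Let $m$ be odd and squarefree, and let $\eta>0$. For every sufficiently large multiple $n$ of $2m$ there are even functions $\rho:\ints_n\to[0,1]$ and $\varphi:\ints_n\to\re$ such that:
\begin{enumerate}[(a)]
\item $\rho$ is constant on the cosets of $H_{2m}$ and has mean at least $1-\eta$;
\item $\varphi$ is $2m$-balanced;
\item the function $w=\rho\,e(\varphi)$ satisfies $\|\hat w\|_\infty\le1+\eta$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We may assume that $\eta$ is small, and it suffices to obtain $1-4\eta$ in (a). It also suffices to show that every infinite set of multiples of $2m$ contains an $n$ for which the conclusion holds, so we are free to pass to subsequences. Fix the objects given by Lemmas~\ref{lem:F} and~\ref{lem:matrices}. Let $\be$ be the first standard basis vector of $\re^D$, and let $Q=[-\frac12,\frac12]^D$.

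\subsection{An embedding}

Let $N$ be the largest multiple of $2m$ with $N^D\le n$. Put $\bv=(1,N,\dots,N^{D-1})$, and define a homomorphism
\[
\iota:\ints_n\to\re^D/\ints^D,\qquad\iota(j)=j\bv/n.
\]
It sends the generator $n/(2m)$ of $H_{2m}$ to $\be/(2m)$. Let
\[
\Lambda_n=\{\nu\in\ints^D:\nu\cdot\bv\equiv0\pmod n\}.
\]
If $\nu\in\ints^D$ and $0<\|\nu\|_\infty<N$, then $0<|\nu\cdot\bv|<N^D\le n$. So the non-zero vectors of the lattice $N^{-1}\Lambda_n$ have length at least one. Its covolume $n/N^D$ tends to one. By Mahler's compactness theorem, we may assume that $N^{-1}\Lambda_n$ converges to a lattice $\Lambda$ of covolume one. Moreover each fixed non-zero $\nu$ eventually lies outside $\Lambda_n$, so $\iota(\ints_n)$ becomes equidistributed in $\re^D/\ints^D$.

\subsection{Positions and frequencies}

Let $\cH=\ints_m^{\cA}$. An \textsl{$a$-line} is a set of $m$ points of $\cH$ that differ only in the coordinate $a$. For $h\in\cH$ we write $R_h$ for the matrix $R_s$ with $s=\sum_ah_a$. Then $h\mapsto R_h$ is balanced in each coordinate. We apply Lemma~\ref{lem:packing} twice, with the same small $\delta$.

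The first application chooses positions. For $a\in\cA$, fix $b_a\in\re^r$ with $b_a\cdot a=1$, and an integer $(r-1)\times r$ matrix $K_a$ with kernel $\re a$. Given a real $D\times r$ matrix $Y$ and real $D\times(r-1)$ matrices $Y_{a,s}$ for $a\in\cA$ and $s\in\ints_m$, put
\[
T_h=Y+\sum_{a\in\cA}\Bigl(Y_{a,h_a}K_a+\frac{h_a}m\,\be\,b_a^T\Bigr),\qquad x_{a,h}=\frac14\be+T_ha,
\]
where $h_a$ is taken in $\{0,\dots,m-1\}$. Changing $h_a$ from $0$ to $s$ adds $s\be/m$ to $x_{a,h}$. So modulo the lattice $\Gamma=\ints^D+\ints\be/(2m)$, the point $x_{a,h}$ depends only on $a$ and the $a$-line through $h$. Up to a constant it equals
\[
Ya+\sum_{a'\ne a}Y_{a',h_{a'}}K_{a'}a,
\]
which is an integer linear form in the columns of the matrices $Y$ and $Y_{a',s}$. We have one form for each $a$ and each $a$-line, and no two are proportional. Indeed, forms with different $a$ have non-parallel coefficients on the columns of $Y$. Forms for two different $a$-lines have the same coefficients there, but are unequal because $K_{a'}a\ne0$ for $a'\ne a$.

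Apply Lemma~\ref{lem:packing} to these forms in $\re^D/\Gamma$, with the parallelepipeds $L_aQ$. This torus has volume $1/(2m)$, so the fraction of it covered by one choice of the matrices is
\[
2m\cdot2\cdot\frac{|\cH|}m\sum_ac_a^2\,\delta^D\le2|\cH|\delta^D.
\]
The lemma therefore supplies at least $(1-\eta)/(2|\cH|\delta^D)$ choices, which we lift to real matrices.

The second application chooses frequencies. Let $\psi_1,\psi_2,\dots$ be an integer basis for the functions on $\cH$ that are balanced in each coordinate, and for $y_1,y_2,\dots$ in $\re^D$ put
\[
\xi_h=\sum_l\psi_l(h)\,y_l.
\]
By Lemma~\ref{lem:evaluations} we may apply Lemma~\ref{lem:packing} to these forms in $\re^D/\Lambda$, with the parallelepipeds $R_hQ$. We again get at least $(1-\eta)/(2|\cH|\delta^D)$ choices, and lift the $y_l$ to $\re^D$. For each choice, $h\mapsto\xi_h$ is balanced in each coordinate.

Pair off the choices of the two kinds, discarding any that are left over, and call each pair a \textsl{cell}. Each cell has its own $T_h$, $x_{a,h}$ and $\xi_h$; we leave the cell out of the notation. Put $P_{a,h}=x_{a,h}+\delta L_aQ$. Since $m$ is odd, the group $\Gamma/\ints^D$ is the direct sum of the subgroups generated by $\be/m$ and $\be/2$. The two packings thus give the following.
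\begin{enumerate}[(i)]
\item The sets $\pm P_{a,h}$ and $\frac12\be\pm P_{a,h}$, over all cells and all $a$ and $h$, are embedded and pairwise disjoint in $\re^D/\ints^D$.
\item The sets $\pm(\xi_h+\delta R_hQ)$, over all cells and all $h$, are pairwise disjoint in $\re^D$. No two distinct points of their union $B$ are congruent modulo $\Lambda$.
\end{enumerate}
None of these sets depends on $n$. Since $B$ is compact, for large $n$ no two of its points are congruent modulo $N^{-1}\Lambda_n$ either.

\subsection{The phase function}

Fix a smooth function $\chi:\re^D\to[0,1]$, supported in the interior of $Q$, with $\int\chi\ge1-\eta$. We define functions $\Omega$ and $\Phi$ on $\re^D/\ints^D$. At the point $x=x_{a,h}+u$ of $P_{a,h}$, put
\[
\Omega(x)=\chi(\delta^{-1}L_a^{-1}u),\qquad\Phi(x)=\tfrac12u^TL_a^{-1}R_hu+\xi_h\cdot u.
\]
Extend them to the other sets in (i) by the rules
\[
\Omega(-x)=\Omega(x+\tfrac12\be)=\Omega(x),\qquad\Phi(-x)=-\Phi(x+\tfrac12\be)=\Phi(x),
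\]
and let both be zero elsewhere. Put $\rho=\Omega\circ\iota$ and $\varphi=N\Phi\circ\iota$. These functions are even.

Adding $\be/m$ to a point of $P_{a,h}$ increases $h_a$ by one and leaves $u$ unchanged. Hence $\rho$ is constant on the cosets of $H_{2m}$. Since $R_h$ and $\xi_h$ are balanced in the coordinate $h_a$, it also follows that $\varphi$ is $m$-balanced. It is $2$-balanced by definition, which proves (b). Finally
\[
\int\Omega\ge\frac{1-\eta}{2|\cH|\delta^D}\cdot4|\cH|\sum_ac_a^2\,\delta^D\int\chi\ge(1-\eta)^3.
\]
By equidistribution, the mean of $\rho$ is at least $1-4\eta$ for large $n$. This proves (a).

\subsection{Fourier coefficients}

The function $W=\Omega\,e(N\Phi)$ is smooth, and $w=W\circ\iota$. Writing $\hat W(\nu)=\int W(x)e(-\nu\cdot x)\,dx$ for $\nu\in\ints^D$, we have
\begin{equation}\label{eq:alias}
\hat w(k)=\sqrt n\sum_{\nu\cdot\bv\equiv k\ (\mathrm{mod}\ n)}\hat W(\nu).
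\end{equation}
Fix a cell and a point $h\in\cH$, and put $\zeta=\nu/N-\xi_h$. The contribution of $P_{a,h}$ to $\hat W(\nu)$ is $e(-\nu_1/4)I_a$, where
\[
I_a=e(-\nu\cdot T_ha)\int\chi(\delta^{-1}L_a^{-1}u)\,e\bigl(\tfrac N2u^TL_a^{-1}R_hu-N\zeta\cdot u\bigr)\,du.
\]
Since $W(\frac12\be-x)=\overline{W(x)}$, the contribution of $\frac12\be-P_{a,h}$ is $e(-\nu_1/4)\overline{I_a}$. By Lemmas~\ref{lem:phase} and~\ref{lem:matrices},
\[
N^{D/2}I_a=c_a\,\chi(\delta^{-1}R_h^{-1}\zeta)\,e\bigl(-\nu\cdot T_ha-\tfrac N2\zeta^TR_h^{-1}L_a\zeta\bigr)+O(E_\nu),
\]
where $E_\nu=N^{-1}(1+|\nu/N|)^{-D-1}$. The cutoff here does not depend on $a$. The argument of the exponential is linear in $a$, and so equals $a\cdot y$ for some $y\in\re^r$. Therefore
\[
N^{D/2}\sum_{a\in\cA}(I_a+\overline{I_a})=\chi(\delta^{-1}R_h^{-1}\zeta)\,F(y)+O(E_\nu).
\]
The main term has modulus at most one, and vanishes unless $\nu/N\in\xi_h+\delta R_hQ$. The sets $-P_{a,h}$ and $\frac12\be+P_{a,h}$ contribute in the same way, with $\nu$ replaced by $-\nu$. Summing over the cells and over $h$, and using (ii), we obtain
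\[
N^{D/2}|\hat W(\nu)|\le1_B(\nu/N)+O(E_\nu).
\]
In \eqref{eq:alias} the points $\nu/N$ run over a coset of $N^{-1}\Lambda_n$. At most one of them lies in $B$. They are at distance at least one from each other, so the $E_\nu$ sum to $O(1/N)$. Hence
\[
\|\hat w\|_\infty\le(n/N^D)^{1/2}\bigl(1+O(1/N)\bigr)=1+o(1).
\]
This proves (c), and with it Theorem~\ref{thm:small}.\qed

\section{Large primes}\label{sec:large}

One can make a function $p$-balanced by changing a fraction $1/p$ of its values. This does not suffice in general, because $\sum1/p$ diverges. We do slightly better by using the fact that $\varphi$ matters only modulo one. The tool is the nearest plane method of Babai \cite{babai}. Let $\gamma=0.577\ldots$ be Euler's constant.

\begin{lemma}\label{lem:cover}
Let $q$ be a squarefree divisor of $n$, and let $f:\ints_n\to\re$ be $q$-balanced. There is an integer-valued $q$-balanced function $g$ with
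\[
\|f-g\|^2\le\frac14\prod_{p\mid q}\Bigl(1+\frac{\log p+\gamma-1}p\Bigr).
\]
\end{lemma}

\begin{proof}
The cosets of $H_q$ can be treated separately, so assume that $n=q$. The balanced functions form the tensor product, over $p\mid q$, of the sum-zero subspaces of $\re^p$. Each factor has a basis consisting of the differences of consecutive standard basis vectors. Its Gram--Schmidt vectors have squared Euclidean lengths $1+1/l$ for $1\le l<p$, and the sum of these is at most $p-1+\log p+\gamma$.

Order the tensor product basis lexicographically. A tensor product of unitriangular matrices is unitriangular, so the Gram--Schmidt vectors of this basis are the tensor products of those of the factors. By subtracting integer multiples of the basis vectors from $f$, starting with the last, we can make every Gram--Schmidt coordinate at most $1/2$ in absolute value. What remains has squared Euclidean length at most $\frac14\prod_{p\mid q}(p-1+\log p+\gamma)$. Now divide by $q$.
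\end{proof}

\begin{lemma}\label{lem:correct}
Let $P\ge2$. Suppose $\varphi:\ints_n\to\re$ is even, and is $p$-balanced for each prime divisor $p\le P$ of $n$. Then there is an even balanced function $\varphi'$ with
\[
\|e(\varphi')-e(\varphi)\|^2\le C(\log P)^{\gamma-1}.
\]
\end{lemma}

\begin{proof}
Start with $f=\varphi/2$, and take the prime divisors $p>P$ of $n$ in increasing order. When we reach $p$, the function $f$ is $q$-balanced, where $q$ is the product of the smaller prime divisors of $n$. Put
\[
(Sf)(j)=\sum_{h\in H_p}f(j+h).
\]
This is a $q$-balanced function on the cyclic group $\ints_n/H_p$. Let $g$ be its approximation from Lemma~\ref{lem:cover}, viewed as a function on $\ints_n$, and put $\delta_p=(Sf-g)/p$. Choose one coset of $H_q$ in each coset of $H_{pq}$, and let $g'$ equal $g$ on the chosen cosets and zero elsewhere. Then $g'$ is integer-valued and $q$-balanced, and $Sg'=g$. So $f-g'-\delta_p$ is $pq$-balanced, and we replace $f$ by this function.

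Each factor in Lemma~\ref{lem:cover} exceeds one, so we may extend the product there to all primes $p'<p$. By the estimates of Mertens,
\[
\sum_{p'<p}\frac{\log p'+\gamma-1}{p'}=\log p-(1-\gamma)\log\log p+O(1),
\]
and hence $\|\delta_p\|^2\le Cp^{-1}(\log p)^{\gamma-1}$. The function $\delta_p$ is constant on the cosets of $H_p$, while all later corrections are $p$-balanced. So the corrections are pairwise orthogonal. Since $\gamma<1$, partial summation gives
\[
\Bigl\|\sum_p\delta_p\Bigr\|^2\le\sum_{p>P}\frac C{p(\log p)^{1-\gamma}}\le C(\log P)^{\gamma-1}.
\]
At the end $f$ is balanced, and is congruent to $\varphi/2-\sum\delta_p$ modulo one. Take $\varphi'(j)=f(j)+f(-j)$.
\end{proof}

\begin{theorem}\label{thm:tv}
For every $\eps>0$ and all sufficiently large $n$, there is a time at which the quantum walk on $C_n$, from any initial vertex, is within $\eps$ of the uniform distribution in total variation distance.
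\end{theorem}

\begin{proof}
By Lemma~\ref{lem:double} we may assume that $n$ is even. Let $\eta>0$ be small, and choose $P$ so that the bound in Lemma~\ref{lem:correct} is at most $\eta$. Let $m$ be the product of the odd primes $p\le P$ that divide $n$. There are only finitely many possibilities for $m$, so Theorem~\ref{thm:small} applies once $n$ is large in terms of $\eta$. It gives $w=\rho\,e(\varphi)$ with $\|e(\varphi)-w\|^2\le\eta$. Lemma~\ref{lem:correct} then gives an even balanced $\varphi'$ such that $z=e(\varphi')$ satisfies $\|z-w\|\le2\sqrt\eta$.

By Parseval's identity and the bound on $\hat w$,
\[
1-2\sqrt\eta\le\Bigl|\frac1n\sum_k\hat z(k)\overline{\hat w(k)}\Bigr|\le\frac{1+\eta}n\sum_k|\hat z(k)|.
\]
So $|\hat z|$ has mean at least $1-3\sqrt\eta$. As $\|\hat z\|=1$, it follows that $\bigl\||\hat z|-1\bigr\|^2\le6\sqrt\eta$. By the Cauchy--Schwarz inequality,
\[
\frac1{2n}\sum_k\bigl||\hat z(k)|^2-1\bigr|\le\bigl\||\hat z|-1\bigr\|\le3\eta^{1/4}.
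\]
Now Lemma~\ref{lem:kronecker} and \eqref{eq:walk} show that $\dtv(C_n)\le3\eta^{1/4}$.
\end{proof}

The walk on a Cartesian product has the product distribution. So the theorem also holds for the $k$-th Cartesian power of $C_n$, for each fixed $k$.

\section{Pointwise mixing}\label{sec:sup}

To control every vertex at once we use Spencer's theorem \cite{spencer}; for this form of it see \cite[Theorem~3.5]{bansal}.

\begin{theorem}\label{thm:spencer}
If $v_1,\dots,v_s\in[-1,1]^k$ and $s\le k$, then there is a choice of signs with $\|\sum\pm v_i\|_\infty\le C\sqrt{s\log(2k/s)}$.\qed
\end{theorem}

We combine it with the dyadic rounding of Lov\'asz, Spencer and Vesztergombi \cite{lsv}.

\begin{lemma}\label{lem:round}
Let $X_1,X_2,\dots$ be finitely many random complex functions on $\ints_n$, each taking finitely many values. Suppose that always $\sum_j|X_i(j)|\le L$, and that $\sum_i\Pr(X_i\ne0)\le\alpha n$, where $0<\alpha\le1$. Then there are values $x_i$ of the $X_i$ such that
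\[
\Bigl\|\sum_i(\hat x_i-\Ex\hat X_i)\Bigr\|_\infty\le CL\alpha^{1/3}.
\]
\end{lemma}

\begin{proof}
At the cost of an arbitrarily small error, we may assume that all probabilities are dyadic rationals and that the non-zero values have total probability at most $2\alpha n$. Suppose all probabilities are multiples of $2^{-l}$, where $l\ge1$. For each $i$, an even number of values of $X_i$ have a probability that is an odd multiple of $2^{-l}$. Pair them off. Each pair contains a non-zero value, so the total number $s$ of pairs is at most $2^{l+1}\alpha n$.

The difference of the two values in a pair has Fourier transform bounded by $2L/\sqrt n$. Apply Theorem~\ref{thm:spencer} to the real and imaginary parts of these transforms, padded with zeros if $s>2n$. We get a signed sum of them that is bounded by
\[
CL\bigl((s/n)^{1/3}+(s/n)^{1/2}\bigr)\le CL\,2^{l/2}\alpha^{1/3}.
\]
Move probability $2^{-l}$ within each pair, in the direction given by its sign. After reversing all the signs if necessary, the total probability of the non-zero values does not increase. The probabilities are now multiples of $2^{-(l-1)}$, and $\sum\Ex\hat X_i$ has changed by at most $CL\,2^{-l/2}\alpha^{1/3}$. Repeat until all probabilities are $0$ or $1$, and add the errors.
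\end{proof}

Our first application removes the factor $\rho$ from Theorem~\ref{thm:small} and adds a lower bound.

\begin{lemma}\label{lem:flat}
Let $m$ be odd and squarefree, and let $\eps>0$. For every sufficiently large multiple $n$ of $2m$ there is an even $2m$-balanced function $\varphi'$ such that $z=e(\varphi')$ satisfies $1-\eps\le|\hat z|\le1+\eps$ everywhere.
\end{lemma}

\begin{proof}
Take $w=\rho\,e(\varphi)$ from Theorem~\ref{thm:small}, with $\eta$ small in terms of $m$ and $\eps$. Call an even function $f$ \textsl{admissible} if $f(j+n/2)=\overline{f(j)}$, or equivalently if $\hat f(k)\in i^k\re$ for all $k$. Then $w$ is admissible.

We first round the Fourier transform. Put $v=\hat w/(1+\eta)$. Then $|v|\le1$, and $|v|$ has mean at least $\|v\|^2\ge1-4\eta$. Write $v=|v|\sigma$, where $\sigma$ is even and $\sigma(k)=\pm i^k$. For each set $\{k,-k\}$, take a random function that is zero except with probability $(1-|v(k)|)/2$, when it is the restriction of $-2\sigma$ to that set. The means of these functions sum to $v-\sigma$. Lemma~\ref{lem:round} gives an even function $\sigma'$ with $\sigma'(k)=\pm i^k$ and $\|\widehat{\sigma'}-\hat v\|_\infty\le C\eta^{1/3}$. So $f=\widehat{\sigma'}$ is admissible, and
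\[
|\hat f|=1,\qquad\|f-w\|_\infty\le C\eta^{1/3}.
\]

Next we round $(1-\beta)f$, where $\beta=\eta^{1/4}$. Apart from at most $4m$ points, $\ints_n$ is partitioned into sets $O=\pm j+H_{2m}$ of size $4m$. Each balanced function on $j+H_m$ extends uniquely to an even $2m$-balanced function on $O$. Identify $j+H_m$ with $\ints_m$. As $\rho$ is constant on $O$, we may put
\[
q_O=1-(1-\beta)\rho\ge\beta,\qquad g=(1-\beta)(f-w)/q_O.
\]
Then $|g|\le C\eta^{1/12}\le1/(2m)$. By Lemma~\ref{lem:evaluations} there is an integer-valued balanced function $\psi$ on $\ints_m$ whose absolute values are distinct and non-zero. Fix an integer $K>2\max|\psi|$, and choose $u$ from $\{0,1/K,\dots,(K-1)/K\}$ with probability
\[
\frac1K\Bigl(1+2\,\mathrm{Re}\sum_{s\in\ints_m}\overline{g(s)}\,e(u\psi(s))\Bigr).
\]
By orthogonality of characters this is a probability distribution, and $\Ex\,e(u\psi(s))=g(s)$. With probability $q_O$, replace $\varphi$ on $O$ by the extension of $u\psi$, and otherwise leave it unchanged. Since $f$ and $w$ are admissible, the resulting function $\varphi'$ satisfies $\Ex\,e(\varphi')=(1-\beta)f$ on all of $O$. On the exceptional points we keep $\varphi$.

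Apply Lemma~\ref{lem:round} to the restrictions of $e(\varphi')-e(\varphi)$ to the sets $O$, with $L=8m$ and $\alpha=\beta+\eta$. For some outcome, $z=e(\varphi')$ satisfies
\[
\|\hat z-(1-\beta)\hat f\|_\infty\le Cm(\eta^{1/12}+n^{-1/2}).
\]
Since $|\hat f|=1$, the lemma follows.
\end{proof}

Our second application adds one prime.

\begin{lemma}\label{lem:oneprime}
Let $p_1<\dots<p_i$ be prime divisors of $n$, and put $q=p_1\cdots p_{i-1}$ and $p=p_i$. Suppose $\varphi$ is even and $q$-balanced, and that $z=e(\varphi)$ satisfies $\|\hat z\|_\infty\le2$. Then there is an even $pq$-balanced function $\varphi'$ such that $z'=e(\varphi')$ satisfies
\[
\|\widehat{z'}-\hat z\|_\infty\le C\,8^ip^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $b$ be the convolution of the functions $1_{\{0\}}-1_{\{n/p_l\}}$ for $l<i$. It equals $\pm1$ at $K=2^{i-1}$ points of $H_q$ and vanishes elsewhere. Its Fourier transform vanishes exactly on the multiples of $p_1,\dots,p_{i-1}$, so its translates $b_j(x)=b(x-j)$ span the $q$-balanced functions. Write $\varphi/2=\sum_js_jb_j$ with $s_j$ real.

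For each coset $c$ of $H_p$, independently choose distinct $j,j'\in c$ and $u\in\{0,\frac12\}$ uniformly at random, and put
\[
\psi_c=ub_j-\Bigl(u+\sum_{k\in c}s_k\Bigr)b_{j'},\qquad Y_c(x)=e\bigl(\psi_c(x)+\psi_c(-x)\bigr).
\]
In $f=\varphi/2+\sum_c\psi_c$, the coefficients of the translates of $b$ sum to zero over each coset $c$. So $f$ is $pq$-balanced. Put $\varphi'(x)=f(x)+f(-x)$, so that $z'=z\prod_cY_c$.

We first show that $\Ex z'$ is close to a multiple of $z$. Put $S_c=c+\supp b$, which is a union of $K$ cosets of $H_p$. Then $Y_c=1$ outside $S_c\cup-S_c$, and each point lies in exactly $K$ of the sets $S_c$. A point of $S_c$ lies in the support of $b_j$ or $b_{j'}$ with probability $2/p$. By averaging over $u$, we see that $\Ex Y_c(x)=1-2/p$ when exactly one of $x$ and $-x$ is in $S_c$. Therefore
\[
\Ex z'(x)=\lambda z(x),\qquad\lambda=(1-2/p)^{2K}\ge1-4K/p,
\]
unless $x$ and $-x$ lie in a common $S_c$. In that case $2x\in H_p+\supp b-\supp b$, so there are at most $2pK^2$ exceptional points. At every point $z'(x)=z(x)$ with probability at least $1-4K/p$, and so $|\Ex z'(x)-\lambda z(x)|\le12K/p$. It follows that
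\[
\|\Ex\widehat{z'}-\hat z\|_\infty\le\frac{8K}p+\frac{24K^3}{\sqrt n}\le CK^3p^{-1/3}.
\]

It remains to find an outcome close to the mean. Each set $S_c\cup-S_c$ meets fewer than $4K^2$ of the others. So we can divide the cosets $c$ into at most $4K^2$ classes, within each of which these sets are disjoint. We fix the random choices one class at a time. For the current class, let $\tilde z$ be the product of $z$, the $Y_c$ from earlier classes, and the $\Ex Y_c$ from later classes. Given the choices up to and including the current class, the conditional expectation of $z'$ is
\[
\tilde z+\sum_c\tilde z\,(Y_c-1),
\]
where $c$ runs over that class. There are at most $n/p$ terms in the sum. Each is bounded by $2$ and supported on at most $4K$ points. By Lemma~\ref{lem:round}, we can fix these choices while changing the Fourier transform of the conditional expectation by at most $CKp^{-1/3}$. The total change over all classes is at most $CK^3p^{-1/3}$.
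\end{proof}

\begin{theorem}\label{thm:sup}
Let $\eps>0$. The walk on $C_n$ has a time $t$ such that
\[
\frac{1-\eps}n\le|U(t)_{u,v}|^2\le\frac{1+\eps}n\quad\text{for all vertices $u$ and $v$}
\]
in each of the following cases:
\begin{enumerate}[(a)]
\item for each fixed $k$, all sufficiently large $n$ with at most $k$ distinct prime factors;
\item all $n$ outside a set of natural density zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\eps<1$. Let $p_1<p_2<\cdots$ be the prime divisors of $n$, and for $P\ge2$ put
\[
\Delta_P(n)=\sum_{i:\,p_i>P}8^ip_i^{-1/3}.
\]
We claim that there is a $\delta>0$, depending only on $\eps$, such that for each fixed $P$ the conclusion holds for all large $n$ with $\Delta_P(n)\le\delta$.

For odd $n$ we have $\Delta_P(2n)=8\Delta_P(n)$, so by Lemma~\ref{lem:double} it is enough to show that $d_\infty(C_n)<\eps$ for even $n$ of this kind. Apply Lemma~\ref{lem:flat} with $\eps/8$ in place of $\eps$, taking $m$ to be the product of the odd prime divisors $p\le P$ of $n$. Then apply Lemma~\ref{lem:oneprime} to the remaining prime divisors in increasing order. The Fourier transform changes by at most $C\delta$ in all. If $C\delta\le\eps/8$, it stays bounded by $2$ throughout. We end with an even balanced function $\varphi$ such that the Fourier transform of $e(\varphi)$ has modulus between $1-\eps/4$ and $1+\eps/4$. The claim now follows from Lemma~\ref{lem:kronecker} and \eqref{eq:walk}.

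If $n$ has at most $k$ distinct prime factors, then $\Delta_P(n)\le k8^kP^{-1/3}$. This gives (a). For (b), note that $8^{i-1}$ is the sum of $7^{|S|}$ over the subsets $S$ of $\{p_1,\dots,p_{i-1}\}$. Hence, for every $x$,
\[
\frac1x\sum_{n\le x}\Delta_P(n)\le8\sum_{p>P}p^{-4/3}\prod_{p'<p}\Bigl(1+\frac7{p'}\Bigr)\le C\sum_{p>P}\frac{(\log p)^7}{p^{4/3}},
\]
where $p$ and $p'$ run over primes. The right side tends to zero as $P\to\infty$. So the upper density of $\{n:\Delta_P(n)>\delta\}$ can be made arbitrarily small, and (b) follows.
\end{proof}

\section{Future work}

We expect that $d_\infty(C_n)\to0$ with no restriction on $n$. Our proof of Theorem~\ref{thm:sup} does not reach integers such as the product of the first $k$ primes, and for these we have only Theorem~\ref{thm:tv}.

Our arguments give no explicit rate of convergence. For even $n$, the true order of $d_\infty(C_n)$ is at least $1/n$ \cite{balani}, and it would be interesting to determine it. For a fixed odd $n$, such as $27$, we do not decide whether $d_\infty(C_n)$ is zero; this question is raised in \cite{caozhu,balani}.

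Finally, the mixing times come from Kronecker's theorem, and we have not bounded them. Can the walk on $C_n$ come within a fixed small distance of uniform at a time that is polynomial in $n$?

\end{document}
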